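\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp approximation with real critical points]
{Sharp bounds for approximation by polynomials with only real critical points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cost of requiring a polynomial approximant on $[-1,1]$ to have
all its critical points in that interval. Unless $f$ is itself such a polynomial,
the optimal loss in the Lipschitz constant is a factor of exactly $2$, and for
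$f\in C^1$ the least error in degree $n$ is asymptotic to
$n^{-1}\max\sqrt{1-x^2}\,|f'(x)|$. We also prove matching direct and inverse
estimates for all continuous functions, find all weak-$\ast$ limits of
polynomials with only real zeros and a given bound, and give disconnected sets
on which such approximation is possible.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Weierstrass, real polynomials are dense in the space
$C_\R(I)$ of continuous real functions on $I=[-1,1]$. C.~J. Bishop and Lazebnik
\cite{BL} showed that the critical points of the approximants can be kept close
to $I$, and D.~L. Bishop \cite{B} proved that they can all be placed in $I$.
For an $A$-Lipschitz function, his polynomials of degree $n$ have error $O(A/n)$
and are $CA$-Lipschitz, with an unspecified constant $C$. In the sequel
\cite{BB}, approximants are constructed whose derivatives tend almost
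everywhere to $0$, or to $+\infty$. In this paper we find the best possible
Lipschitz constant and the best possible error, and we attain both with the
same polynomials.

For a compact set $X\subset\R$, let $\cP(X)$ consist of the constants and the
real polynomials whose complex critical points all lie in $X$. Let $\cP_n$ be
the set of members of $\cP(I)$ of degree at most $n$. It is closed, by Hurwitz's
theorem. Write $\norm{\cdot}$ for the essential supremum norm, and set
\[
E_n^*(f)=\min_{p\in\cP_n}\norm{f-p},\qquad \varphi(x)=\sqrt{1-x^2}.
\]
Our main result is as follows.

\begin{thm}[Sharp Critically Constrained Weierstrass Theorem]\label{main}
Let $f:I\to\R$ be $A$-Lipschitz.
\begin{enumerate}
\item[(a)] For each $n\ge1$ there is a $2A$-Lipschitz polynomial $p_n\in\cP_n$
with $\norm{f-p_n}\le CA/n$, where $C$ is absolute. If $f\in C^1(I)$, then we
can also arrange that $\norm{f-p_n}\le(\norm{\varphi f'}+o(1))/n$.
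\item[(b)] If $f\notin\cP(I)$, then every sequence $p_n\in\cP_n$ that converges
uniformly to $f$ satisfies
\[
\liminf_{n\to\infty}\norm{p_n'}\ge 2\norm{f'},\qquad
\liminf_{n\to\infty}n\norm{f-p_n}\ge\norm{\varphi f'}.
\]
\end{enumerate}
In particular, for every $f\in C^1(I)\setminus\cP(I)$,
\[
\lim_{n\to\infty}nE_n^*(f)=\max_{x\in I}\sqrt{1-x^2}\,|f'(x)|.
\]
\end{thm}

Thus the bounds are sharp for each individual function, apart from those that
need no approximation. Smoothness beyond $C^1$ is of no help: for example,
$E_n^*(x^3+x)\sim 16/(9n)$.

The degree of approximation of an arbitrary continuous function can also be
described. Put $F(\theta)=f(\cos\theta)$, and let $\omega(F,\delta)$ be the
modulus of continuity of $F$.

\begin{thm}\label{inverse}
There is an absolute constant $C$ so that for all $f\in C_\R(I)$ and $n\ge1$,
\[
\frac1C\,\omega(F,1/n)\le\frac1n\max_{0\le m\le n}(m+1)E_m^*(f)
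\le C\,\omega(F,1/n).
\]
Moreover, $E_n^*(f)=o(1/n)$ only if $f\in\cP(I)$.
\end{thm}

It follows that for every nonzero modulus of continuity $\Omega$, we have
$E_n^*(f)=O(\Omega(1/n))$ if and only if $\omega(F,\delta)=O(\Omega(\delta))$.
The same statement is false for unconstrained approximation, where the rate
$O(1/n)$ characterizes the Zygmund class instead of the Lipschitz class;
see \cite[Chapter 7]{DL}.

Recall that the Laguerre-P\'olya class consists of the locally uniform limits
on $\C$ of real polynomials with only real zeros. By theorems of Korevaar and
Loewner \cite{KL} and of Clunie and Kuijlaars \cite{CK}, uniform convergence on
$I$, or even convergence in measure, produces no other limits. Weak-$\ast$
convergence is different. It is shown in \cite{B} that every real
$g\in L^\infty(I)$ is a weak-$\ast$ limit of such polynomials with norms at most
$C\norm g$, and that $C=1$ is impossible. The optimal $C$ is asked for in
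\cite[Section 11]{B}. The next result shows that it is $2$.

\begin{thm}\label{weak}
Let $g\in L^\infty(I)$ be real with $\norm g\le1$. Then $g$ is the weak-$\ast$
limit of a sequence of real polynomials $q_n$ with only real zeros and
$\norm{q_n}\le1$ if and only if either $\norm g\le1/2$, or $g$ agrees almost
everywhere with a Laguerre-P\'olya function.
\end{thm}

Finally we consider other compact sets. Call $X\subset\R$ a \emph{Weierstrass
set} if $\cP(X)$ is dense in $C_\R(X)$. In \cite[Section 13]{B} it is shown that
a set made of two small, well separated clusters, each with at least two points,
is not a Weierstrass set. It is asked there which sets are, and whether every
disconnected set with more than three points fails to be one. A \emph{gap} of
$X$ is a bounded component of $\R\setminus X$. Call $\{x_1<\dots<x_k\}$
\emph{balanced} if, for some real exponents $m_j>0$, the function
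$\prod_j|t-x_j|^{m_j}$ has the same maximum on every gap.

\begin{thm}\label{sets}
\begin{enumerate}
\item[(a)] Every gap of a Weierstrass set has an endpoint that is isolated in
the set. Hence a nonempty compact set without isolated points is a Weierstrass
set if and only if it is an interval.
\item[(b)] Let $k\ge3$. For Lebesgue almost every $x_1<\dots<x_k$, the set
$\{x_1,\dots,x_k\}$ is a Weierstrass set if and only if it is balanced.
\item[(c)] For every $k\ge3$, the $k$-point Weierstrass sets have positive
measure.
\end{enumerate}
\end{thm}

Part (c) answers the second question negatively. Parts (a) and (b) answer the
first only in part, and we do not obtain a classification of all compact sets.

The construction in \cite{B} moves the roots of the Chebyshev polynomial
$T_n(\cos\theta)=\cos n\theta$ and uses Brouwer's fixed point theorem. We
instead start with an ordinary approximation to $f'$ and add a rapid
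oscillation of slightly larger amplitude. The sum changes sign so often that
all its zeros are real, while the oscillation nearly disappears on integration.
The local model is $1+\cos t$, which has only real zeros, mean $1$ and maximum
$2$. Most of the work lies in showing that this model cannot be beaten.

The oscillations we use are the classical Bernstein--Szeg\H{o} polynomials
\cite[Section 2.6]{Sz}. The factor $2$ has a periodic antecedent in the problem
of bounding the mean of a trigonometric polynomial with only real zeros by half
of its norm; see Saff and Sheil-Small \cite{SS} and Kristiansen \cite{K}. We
need a local inequality, with no information on the spacing of the zeros, and
we prove one by contour integration. The passage to entire functions in
Section~\ref{error sec} follows a method that goes back to Bernstein.

Sections \ref{add sec} and \ref{amp sec} contain the constructions. Sections
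\ref{mean sec} and \ref{error sec} contain the lower bounds and complete the
proof of Theorem~\ref{main}. Theorems \ref{inverse}, \ref{weak} and \ref{sets}
are proved in Sections \ref{inverse sec}, \ref{weak sec} and \ref{sets sec}.

The letter $C$ denotes constants that may change from line to line. They are
absolute in Sections \ref{add sec}, \ref{amp sec} and \ref{inverse sec}. Zeros
are counted with multiplicity. We often use Bernstein's inequality: an entire
function $h$ of exponential type at most $\sigma$ that is bounded on $\R$, for
instance a trigonometric polynomial of degree at most $\sigma$, satisfies
$\sup_\R|h'|\le\sigma\sup_\R|h|$.

\section{Adding a Chebyshev polynomial}\label{add sec}

The density statement of \cite{B} already follows from the next lemma, by
fixing $g$ and letting $n\to\infty$.

\begin{lemma}\label{add}
If $g$ is a real polynomial of degree less than $n$, then
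$E_n^*(f)\le\norm{f-g}+\norm{\varphi g'}/n$.
\end{lemma}

\begin{proof}
Take $M>\norm{\varphi g'}/n$ and $p=g+MT_n$. Then
\[
\frac{d}{d\theta}p(\cos\theta)=-g'(\cos\theta)\sin\theta-nM\sin n\theta
\]
has alternating signs at the points $(j-\frac12)\pi/n$, $1\le j\le n$. So it has
$n-1$ distinct zeros in $(0,\pi)$. These give $n-1$ zeros of $p'$ in $(-1,1)$,
and $p'$ has no others. Thus $p\in\cP_n$ and $\norm{f-p}\le\norm{f-g}+M$.
\end{proof}

For $m\ge0$ let $K_m$ be a Jackson kernel \cite[Chapter 7]{DL}. This is an even,
non-negative trigonometric polynomial of degree at most $m$ with
\begin{equation}\label{kernel}
\int_{-\pi}^{\pi}K_m=1,\qquad
\int_{-\pi}^{\pi}|t|^jK_m(t)\,dt\le\frac{C}{(m+1)^j}\quad(j=1,2).
\end{equation}
We write $V*K_m(\theta)=\int_{-\pi}^\pi V(\theta-t)K_m(t)\,dt$.

\begin{cor}\label{jackson}
For $f\in C_\R(I)$ and $n\ge0$, we have $E_n^*(f)\le C\omega(F,1/(n+1))$.
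\end{cor}

\begin{proof}
The case $n=0$ is clear. For $n\ge1$ put $\omega=\omega(F,1/n)$, and let
$F_1(\theta)$ be the mean of $F$ over the interval of length $1/n$ centered at
$\theta$. Then $\norm{F-F_1}\le\omega$ and $\norm{F_1'}\le n\omega$. The even
function $F_1*K_{n-1}$ equals $g(\cos\theta)$ for a polynomial $g$ of degree
less than $n$. We have $\norm{\varphi g'}\le n\omega$, and \eqref{kernel} gives
$\norm{f-g}\le C\omega$. Apply Lemma~\ref{add}.
\end{proof}

\section{Varying the amplitude: Proof of Theorem \ref{main}(a)}\label{amp sec}

To control the error and the derivative together, we let the amplitude of the
oscillation follow $|f'|$. For bounded $v$ on $I$, define a polynomial $J_mv$ of
degree at most $m$ by $(J_mv)\circ\cos=(v\circ\cos)*K_m$. Since $K_m>0$ almost
everywhere, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(J_mv)^2<J_m(v^2)\le\norm v^2\quad\text{on }I,
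\end{equation}
unless $v$ is constant almost everywhere.

\begin{lemma}\label{smooth}
Let $f$ be $A$-Lipschitz, and let $G_m$ be the antiderivative of $J_m(f')$ with
$G_m(1)=f(1)$. Then $\norm{f-G_m}\le CA/(m+1)$. If $f\in C^1(I)$, then
$\norm{f-G_m}=o(1/m)$.
\end{lemma}

\begin{proof}
Let $V=f'\circ\cos$, $W(\theta)=\int_0^\theta V$ and $R=W-W*K_m$. For
$0\le\beta\le\pi$,
\[
G_m(\cos\beta)-f(\cos\beta)=\int_0^\beta R'(\theta)\sin\theta\,d\theta
=R(\beta)\sin\beta-\int_0^\beta R(\theta)\cos\theta\,d\theta,
\]
so $\norm{f-G_m}\le3\norm R$. Since $K_m$ is even,
\[
R(\theta)=-\frac12\int_{-\pi}^\pi
\big(W(\theta+t)-2W(\theta)+W(\theta-t)\big)K_m(t)\,dt.
\]
The second difference has modulus at most $2A|t|$. If $V$ is continuous, its
modulus is also at most $|t|\,\omega(V,|t|)\le|t|(1+m|t|)\,\omega(V,1/m)$. Both
claims now follow from \eqref{kernel}.
\end{proof}

\begin{lemma}\label{osc}
Let $h$ be a real polynomial of degree at most $m$ with no zeros in the closed
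unit disk, and let $N\ge m+2$. Let $g$ be a real polynomial of degree less than
$N$ with $|g(\cos\theta)|<|h(e^{i\theta})|$ for all $\theta$. Then there is a
real polynomial $s$ of degree $N+1$ so that all zeros of $g+s'$ lie in $I$, and
\[
|s'(\cos\theta)|\le|h(e^{i\theta})|,\qquad
\norm s\le\frac{\max_\theta|h(e^{i\theta})\sin\theta|}{N-m-1}.
\]
\end{lemma}

\begin{proof}
Write $h(z)=\sum h_jz^j$. We may assume $h_0>0$. Let $\arg h$ be the continuous
branch on the closed disk that vanishes on $[-1,1]$. The polynomial
$S=\sum h_jT_{N-j}$ has degree $N$, and
\[
S(\cos\theta)=\re\big(e^{iN\theta}h(e^{-i\theta})\big)
=|h(e^{i\theta})|\cos\big(N\theta-\arg h(e^{i\theta})\big).
\]
The argument of the cosine goes from $0$ to $N\pi$ as $\theta$ goes from $0$ to
$\pi$. At the first points where it equals $0,\pi,\dots,N\pi$, the polynomial
$g+S$ has alternating signs. Hence all $N$ of its zeros lie in $I$.

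Let $H(\theta)=h(e^{-i\theta})\sin\theta$, a trigonometric polynomial of degree
at most $m+1$. By Bernstein's inequality, the series
\[
Y(\theta)=\frac{e^{iN\theta}}{iN}\sum_{l\ge0}\Big(\frac iN\Big)^lH^{(l)}(\theta)
\]
converges, may be differentiated term by term, and satisfies
$\norm Y\le\norm H/(N-m-1)$. Differentiating gives $Y'=e^{iN\theta}H$. So the
function $s$ defined by $s(\cos\theta)=-\re Y(\theta)$, $0\le\theta\le\pi$, is
an antiderivative of $S$, and it has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $f$ is affine, take $p_n=f$. If $n\le2$, take $p_n=f(0)$. In the remaining
cases \eqref{CS} applies to $v=f'$. Use Lemma~\ref{osc} with $N=n-1$, $m=0$,
$h\equiv A$ and $g=J_{n-2}(f')$, and set $p_n=G_{n-2}+s$. Then $p_n\in\cP_n$,
$\norm{p_n'}\le2A$ and $\norm{f-p_n}\le CA/n$.

Now suppose $f\in C^1(I)$ and $n$ is large. By Lemma~\ref{smooth} we can choose
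$m=m(n)\to\infty$, with $m/n$ tending to zero so slowly that
$\norm{f-G_m}=o(1/n)$. By the Fej\'er--Riesz theorem \cite[Section 1.2]{Sz},
the strictly positive cosine polynomial $J_m(f'^2)\circ\cos$ equals
$|h(e^{i\theta})|^2$, where $h$ is a real polynomial of degree at most $m$ with
no zeros in the closed disk. By \eqref{CS}, Lemma~\ref{osc} applies with
$N=n-1$ and $g=J_m(f')$. Then $p_n=G_m+s$ is in $\cP_n$ and
$\norm{p_n'}\le2A$. Since $J_m(f'^2)\to f'^2$ uniformly, we have
$\norm s\le(\norm{\varphi f'}+o(1))/n$.
\end{proof}

\section{The average of a polynomial with only real zeros}\label{mean sec}

If $q$ is a nonzero real polynomial whose zeros $x_j$ are all real, set
\[
\Lambda(q)=\sum_j\frac1{1+x_j^2}.
\]
When the zeros lie in $I$, this is at least half the degree.

\begin{prop}\label{mean}
Let $q$ be a nonconstant real polynomial with only real zeros. If $q\le M$ on
$[a,b]\subset I$, where $M>0$, then
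\[
\int_a^bq(x)\,dx\le M\Big(\frac{b-a}2+8\Lambda(q)^{-1/3}\Big).
\]
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(q)$. We may assume $M=1$, and also $\Lambda\ge8$, since
otherwise the claim is trivial. By continuity we may assume
$q'(a)q'(b)\ne0$.

For $w\notin[0,1]$, let $\Theta(w)$ be the solution of
$\frac12(\Theta+1/\Theta)=2w-1$ with $|\Theta|<1$. It has the standard
representation
\begin{equation}\label{theta}
\Theta(w)=\frac2\pi\int_0^1\frac{\sqrt{t(1-t)}}{w-t}\,dt.
\end{equation}
The function $\re\Theta$ extends continuously to $\C$, and equals $2w-1$ on
$[0,1]$. For $w<0$ we have $\Theta(w)>-1>2w-1$. Hence
\begin{equation}\label{major}
2w-1\le\re\Theta(w)\quad\text{for real }w\le1.
\end{equation}
The defining equation shows that $\re\Theta(w)$ has the sign of $\re(2w-1)$,
and that $|\Theta(w)|\le1/|2w-1|$. Therefore
\begin{equation}\label{psi}
\re\Theta(w)\le\psi(|w|),\qquad\int_0^\infty\psi(r)\,\frac{dr}r<2,
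\end{equation}
where $\psi(r)=0$ for $r\le1/2$ and $\psi(r)=\min(1,1/r)$ for $r>1/2$.

Let $\Gamma$ be the positively oriented boundary of the rectangle
$[a,b]\times[\eta,y]$, with $0<\eta<y$. On each side, $\im q$ is a nonzero
polynomial in the arclength parameter. So $q(\Gamma)$ meets $\R$ in a finite
set. Take $t\in(0,1)$ outside this set. In the upper half-plane,
$q'/q=\sum_j(z-x_j)^{-1}$ has negative imaginary part. Thus each solution of
$q(z)=t$ there is simple and satisfies
\[
\im\frac1{q'(z)}=\frac1t\im\frac{q(z)}{q'(z)}>0.
\]
By the residue theorem, $\re\int_\Gamma dz/(q(z)-t)\le0$. We integrate this
against the positive weight in \eqref{theta}. Fubini's theorem applies, because
$\int_0^1dt/|w-t|\le C(1+\log^+(1/|\im w|))$ and $\log|\im q|$ is integrable on
$\Gamma$. We obtain
\[
\re\int_\Gamma\Theta(q(z))\,dz\le0.
\]
The two vertical sides contribute at most $2y$ in modulus. Letting $\eta\to0$
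and using \eqref{major} and \eqref{psi}, we get
\begin{equation}\label{height}
\int_a^b(2q(x)-1)\,dx\le2y+\int_a^b\psi(|q(x+iy)|)\,dx.
\end{equation}

Put $\delta=\Lambda^{-1/3}\le1/2$. For $x\in I$ and $\delta\le y\le2\delta$,
\[
\frac{\partial}{\partial y}\log|q(x+iy)|
=\sum_j\frac y{(x-x_j)^2+y^2}\ge\frac{\delta\Lambda}3.
\]
So the substitution $r=|q(x+iy)|$ gives
$\int_\delta^{2\delta}\psi(|q(x+iy)|)\,dy\le6/(\delta\Lambda)$. Averaging
\eqref{height} over $y\in[\delta,2\delta]$ bounds its left side by
$3\delta+12/(\delta^2\Lambda)=15\delta$.
\end{proof}

\section{Bounding the error from below}\label{error sec}

The next estimate needs differentiability at only one point. The proof first
shows that a better approximant could not oscillate at scale $1/n$. It then
finds a larger scale at which the approximant must bend, although $f$ does not.

\begin{prop}\label{lower}
Let $f\in C_\R(I)$ be differentiable at $x_0\in(-1,1)$. Let $p_n$ be real
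polynomials of degree at most $n$ with only real critical points, and suppose
$\Lambda(p_n')\to\infty$. Then
\[
\liminf_{n\to\infty}n\norm{f-p_n}\ge\varphi(x_0)|f'(x_0)|.
\]
\end{prop}

\begin{proof}
Write $x_0=\cos\theta_0$ with $0<\theta_0<\pi$, and put $q_n=p_n'$ and
$\gamma=F'(\theta_0)=-\varphi(x_0)f'(x_0)$. Suppose that
$n\norm{f-p_n}\to L<|\gamma|$ along a subsequence. The entire functions
\[
H_n(z)=n\big(p_n(\cos(\theta_0+z/n))-f(x_0)\big)
\]
have exponential type at most $1$. Since $F$ is bounded and is differentiable
at $\theta_0$, we have $|H_n(t)|\le C(1+|t|)$ on $\R$, uniformly in $n$. The
Phragm\'en--Lindel\"of principle, applied to $H_n(z)/(z\pm i)$ in the two
half-planes, gives $|H_n(z)|\le C(1+|z|)e^{|\im z|}$.

A further subsequence therefore converges locally uniformly to an entire
function $H$ of exponential type at most $1$, with $|H(t)-\gamma t|\le L$ on
$\R$. By Bernstein's inequality $|H'-\gamma|\le L$ on $\R$, so $H'$ has no real
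zeros. Also,
\[
H_n'(z)=-\sin(\theta_0+z/n)\,q_n(\cos(\theta_0+z/n))
\]
has only real zeros in any fixed disk once $n$ is large. By Hurwitz's theorem
$H'$ has no zeros at all, and so $H'(z)=\alpha e^{\beta z}$. As $H'$ is real and
bounded on $\R$, it is constant, and the constant must be $\gamma$.

It follows that $q_n(x_0+w/n)\to f'(x_0)\ne0$ locally uniformly for $w\in\C$.
Define $r_n>0$ by
\[
r_n^{-2}=\sum_{q_n(\zeta)=0}(x_0-\zeta)^{-2}=-(\log|q_n|)''(x_0).
\]
The convergence just proved gives $r_n^{-2}=o(n^2)$, that is, $nr_n\to\infty$.
On the other hand $r_n^{-2}\ge\Lambda(q_n)/2$, so $r_n\to0$. Every zero of $q_n$
is at distance at least $r_n$ from $x_0$. Hence
\begin{equation}\label{concave}
(\log|q_n|)''\le-\tfrac49r_n^{-2}\quad\text{on }[x_0-r_n/2,\,x_0+r_n/2].
\end{equation}

Cut this interval into five equal parts. Since $\norm{f-p_n}=o(r_n)$ and $f$ is
differentiable at $x_0$, the mean of $q_n$ over each part tends to $f'(x_0)$.
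So there are points $\xi_1,\xi_2,\xi_3$ in the first, third and fifth parts
with $\log|q_n(\xi_i)|\to\log|f'(x_0)|$. But by \eqref{concave},
$\log|q_n(\xi_2)|$ exceeds a convex combination of the other two values by at
least
\[
\tfrac29r_n^{-2}(\xi_2-\xi_1)(\xi_3-\xi_2)\ge\tfrac2{225}.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Each $\cP_m$ is closed and $f\notin\cP(I)$, so $\deg p_n\to\infty$. Hence
$\Lambda(p_n')\to\infty$. Proposition~\ref{mean}, applied to $\pm p_n'$, gives
\[
|f(b)-f(a)|\le\frac{b-a}2\liminf_{n\to\infty}\norm{p_n'}
\]
for all $a<b$ in $I$. This is the first inequality. The second follows from
Proposition~\ref{lower}, since $f$ is differentiable almost everywhere.
\end{proof}

\section{The inverse estimate: Proof of Theorem \ref{inverse}}
\label{inverse sec}

Write $\Delta_s^2P(\theta)=P(\theta+2s)-2P(\theta+s)+P(\theta)$. For our
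polynomials, a second difference at a suitable scale controls the first
derivative.

\begin{lemma}\label{bend}
If $p\in\cP_n$ is nonconstant and $P=p\circ\cos$, then there is an
$s\ge1/(4n)$ with $\norm{\Delta_s^2P}\ge s\norm{P'}/100$.
\end{lemma}

\begin{proof}
The trigonometric polynomial $Q=P'$ has only real zeros, so it is a constant
times a product of factors $\sin((\theta-\theta_j)/2)$. Consequently
$(\log|Q|)''(\theta)=-\sum(\theta-\zeta)^{-2}$, where the sum is over all zeros
$\zeta\in\R$ of $Q$. Let $|Q|$ attain its maximum at $\theta_0$, and define
$r>0$ by
\[
r^{-2}=\sum(\theta_0-\zeta)^{-2}=|Q''(\theta_0)|/\norm Q.
\]
Bernstein's inequality gives $r\ge1/n$, and every zero is at distance at least
$r$ from $\theta_0$. So $\ell(t)=\log(Q(\theta_0+t)/Q(\theta_0))$ satisfies
$\ell(0)=\ell'(0)=0$ and $-4r^{-2}\le\ell''\le-\frac49r^{-2}$ on $[0,r/2]$. Take
$s=r/4$. For $0\le t\le s$ we get $\ell(t)\ge-1/8$ and
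$\ell(t+s)\le\ell(t)-1/72$. Hence
\[
|\Delta_s^2P(\theta_0)|=\norm Q\int_0^s\big(e^{\ell(t)}-e^{\ell(t+s)}\big)\,dt
\ge s\norm Q\,e^{-1/8}(1-e^{-1/72})\ge\frac{s\norm Q}{100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
The right inequality follows from Corollary~\ref{jackson} and the estimate
$\omega(F,1/(m+1))\le(1+n/(m+1))\,\omega(F,1/n)$.

For the left inequality, let $p_m\in\cP_m$ be best approximants to $f$, and put
\[
P_m=p_m\circ\cos,\qquad B=\max_{m\le n}(m+1)E_m^*(f),\qquad
D=\max_{m\le n}\norm{P_m'}.
\]
If $D>0$, choose $\nu\le n$ with $\norm{P_\nu'}=D$, and let $s\ge1/(4\nu)$ be
given by Lemma~\ref{bend} for $p_\nu$. Set $m=\lfloor1/(200s)\rfloor\le\nu$.
Then $\norm{P_\nu-P_m}\le2E_m^*(f)\le400sB$ and
$\norm{P_m''}\le mD\le D/(200s)$. Therefore
\[
\frac{sD}{100}\le\norm{\Delta_s^2P_\nu}
\le4\norm{P_\nu-P_m}+s^2\norm{P_m''}\le1600sB+\frac{sD}{200}.
\]
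Thus $D\le CB$ in all cases, and $\omega(F,1/n)\le2E_n^*(f)+D/n\le CB/n$.

Finally, suppose that $E_n^*(f)=o(1/n)$ and $f\notin\cP(I)$. By what we have
proved, $F$ is Lipschitz, so $f$ is locally Lipschitz on $(-1,1)$. The degrees
of the best approximants tend to infinity, so Proposition~\ref{lower} gives
$f'=0$ almost everywhere. Then $f$ is constant, a contradiction.
\end{proof}

\section{Weak-$\ast$ convergence: Proof of Theorem \ref{weak}}\label{weak sec}

We need to know what happens when $\Lambda$ stays bounded. The following is a
variant of the classical compactness argument for the Laguerre-P\'olya class;
compare \cite{KL}.

\begin{lemma}\label{LP}
Let $q_n$ be nonzero real polynomials with only real zeros, with $\Lambda(q_n)$
bounded. Suppose that antiderivatives of the $q_n$ converge uniformly on $I$ to
a nonconstant function $f$. Then a subsequence of $\{q_n\}$ converges locally
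uniformly on $\C$.
\end{lemma}

\begin{proof}
Write $q_n(z)=\alpha_ne^{\beta_nz}B_n(z)$, where $\alpha_n,\beta_n$ are real and
\[
B_n(z)=\prod_{|x_j|\le2}(z-x_j)\prod_{|x_j|>2}(1-z/x_j)e^{z/x_j},
\]
the $x_j$ being the zeros of $q_n$. The first product has at most
$5\Lambda(q_n)$ factors. The second equals $1$ at the origin, and is bounded by
$\exp(|z|^2\Lambda(q_n))$ because $|(1-w)e^w|\le e^{|w|^2/2}$. After passing to a
subsequence, $B_n$ converges locally uniformly to an entire function
$B\not\equiv0$.

Suppose $\beta_n\to+\infty$ along a subsequence. Given $-1\le a<b<1$, choose an
interval $[c,d]\subset(b,1)$ on which $B\ne0$. For large $n$,
\[
\Big|\int_a^bq_n\Big|\le Ce^{-\beta_n(c-b)}\Big|\int_c^dq_n\Big|,
\]
and the right side tends to zero. This makes $f$ constant, which is excluded.
The case $\beta_n\to-\infty$ is symmetric, so $\beta_n$ is bounded. Since
$\int_c^dq_n$ is bounded, $\alpha_n$ is bounded too, and the lemma follows.
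\end{proof}

In particular, Theorem~\ref{main}(b) remains true when the critical points may
lie anywhere in $\R$, provided $f'$ is not a Laguerre-P\'olya function.

\begin{proof}[Proof of Theorem \ref{weak}]
Let $f(x)=\int_0^xg$. A bounded sequence $\{q_n\}$ in $L^\infty(I)$ converges
weak-$\ast$ to $g$ if and only if $\int_0^xq_n\to f(x)$ uniformly on $I$. We may
assume $f$ is nonconstant, since $0$ is a limit of nonzero constants.

If $\norm g\le1/2$, take $q_n=p_n'$ with $p_n$ as in Theorem~\ref{main}(a). If
$g$ is a Laguerre-P\'olya function, take polynomials with only real zeros that
converge uniformly to $g$ on $I$, and divide each by its norm when that norm
exceeds $1$.

Conversely, suppose $\{q_n\}$ is as in the theorem. If $\Lambda(q_n)$ has a
bounded subsequence, then $g$ is a Laguerre-P\'olya function by Lemma~\ref{LP}.
Otherwise Proposition~\ref{mean}, applied to $\pm q_n$, gives
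$|\int_a^bg|\le(b-a)/2$ for all $a<b$ in $I$. Hence $\norm g\le1/2$.
\end{proof}

\section{Approximation on other subsets of $\R$}\label{sets sec}

We begin with a necessary condition that applies to all compact sets.

\begin{lemma}\label{necessary}
Let $X$ be a disconnected Weierstrass set with at least three points. There are
a probability measure $\mu$ on $X$ and a number $c\in\R$ so that
$U(t)=\int\log|t-s|\,d\mu(s)$ has maximum $c$ on the closure of every gap, and
$U\ge c$ at every non-isolated point of $X$.
\end{lemma}

\begin{proof}
First choose a strictly increasing $f$ on $X$ that is not a limit of members of
$\cP(X)$ of bounded degree. If $X$ is infinite, $e^t$ will do. If $X$ is finite,
the members of $\cP(X)$ of bounded degree lie in finitely many spaces of
dimension two, and we choose $f$ outside the resulting countable union of
proper subspaces of $C_\R(X)$.

Let $p_n\in\cP(X)$ converge to $f$, so that $d_n=\deg p_n'\to\infty$. Each $p_n$
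is monotone on each gap, so the sequence is uniformly bounded on the convex
hull of $X$. By Markov's inequality, $|p_n'|\le Cd_n^2$ there. Write
$d_n^{-1}\log|p_n'|=U_n-c_n$, where $U_n$ is the potential of the normalized
counting measure $\mu_n$ of the zeros of $p_n'$. Since $f$ is strictly
increasing, the mean value theorem gives
\begin{equation}\label{maxU}
\max_{[a,b]}U_n-c_n\to0\quad\text{for all }a<b\text{ in }X.
\end{equation}
Applying this to one gap shows that $c_n$ is bounded. Pass to a subsequence
with $c_n\to c$ and $\mu_n\to\mu$ weakly.

On each gap $U_n\to U$ pointwise, so $U\le c$ there. By concavity, the same
bound holds at the endpoints of the gap. Truncating the logarithm from below
shows that $\limsup U_n(t_n)\le U(t)$ whenever $t_n\to t$. Hence \eqref{maxU}
gives $\max_{[a,b]}U\ge c$ for all $a<b$ in $X$. This proves the claim about
gaps. The claim about non-isolated points follows by shrinking $[a,b]$ and
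using the upper semicontinuity of $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}(a)]
Two-point sets are trivial. Otherwise, note that $U$ is strictly concave on the
closure of a gap, so it cannot attain its maximum at both endpoints. By
Lemma~\ref{necessary}, one endpoint is isolated. Intervals are Weierstrass sets
by Lemma~\ref{add}.
\end{proof}

Now fix $k\ge3$. For $x=(x_1<\dots<x_k)$ and nonzero $m\in[0,\infty)^k$, put
\[
u(t)=\sum_{m_j>0}m_j\log|t-x_j|,\qquad M_i=\max_{[x_i,x_{i+1}]}u,\qquad
\Phi(x,m)=(M_i-M_{i+1})_{i=1}^{k-2}.
\]
We write $m>0$ if all $m_j>0$. Thus $x$ is balanced when $\Phi(x,m)=0$ for some
$m>0$. For $m>0$, the maximum $M_i$ is attained at a single point $c_i$ of the
gap, and $u''(c_i)<0$. So $M_i$ is smooth, with
\begin{equation}\label{partials}
\frac{\partial M_i}{\partial m_j}=\log|c_i-x_j|,\qquad
\frac{\partial M_i}{\partial x_j}=\frac{m_j}{x_j-c_i}.
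\end{equation}
A Cauchy matrix has full rank, so the differential $d_x\Phi$ is onto.

We will use the parametric form of Sard's theorem \cite[Chapter 2]{GP}: if
$\Psi(x,m)$ is a smooth submersion, then $0$ is a regular value of
$\Psi(x,\cdot)$ for almost every $x$.

\begin{lemma}\label{sufficient}
Almost every balanced $x$ is a Weierstrass set.
\end{lemma}

\begin{proof}
For almost every $x$, the origin is a regular value of $\Phi(x,\cdot)$ on
$\{m>0\}$, and also of its restriction to each rational hyperplane through the
origin. If such an $x$ is balanced, the zero set of $\Phi(x,\cdot)$ is a
nonempty surface that meets each of these countably many hyperplanes in a
manifold of dimension one, or not at all. So there is an $m>0$ with rationally
independent coordinates for which $\Phi(x,m)=0$ and $d_m\Phi$ is onto. Let $M$
be the common value of the $M_i$.

It suffices to approximate functions $f$ whose increments
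$\delta_i=f(x_{i+1})-f(x_i)$ are all nonzero. For a vector $\nu$ of positive
integers, let $q_\nu(t)=\prod(t-x_j)^{\nu_j}$. Its sign on the $i$th gap is
$(-1)^{\nu_{i+1}+\dots+\nu_k}$. So there is an $e\in\{0,1\}^k$ such that this
sign agrees with that of $\delta_i$, for all $i$, whenever $\nu\in e+2\Z^k$.

If $\nu=\lambda m+w$ with $\lambda\to\infty$, Laplace's method gives
\[
\int_{x_i}^{x_{i+1}}|q_\nu|=(1+o(1))\,e^{\lambda M}
\sqrt{\frac{2\pi}{\lambda|u''(c_i)|}}\;\prod_j|c_i-x_j|^{w_j},
\]
uniformly for bounded $w$. By \eqref{partials}, the logarithm of the ratio of
the $i$th integral to the next one is
\[
(d_m\Phi\,w)_i-\tfrac12\log\big(u''(c_i)/u''(c_{i+1})\big)+o(1).
\]
Since $d_m\Phi$ is onto, there is a $w^*\in\R^k$ for which the main term equals
$\log|\delta_i/\delta_{i+1}|$ for every $i$. By Kronecker's theorem, every tail
of the ray $\{\lambda m:\lambda>0\}$ is dense in $\R^k/2\Z^k$. So there are
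$\lambda_n\to\infty$ and $w_n\to w^*$ with $\nu_n=\lambda_nm+w_n\in e+2\Z^k$.
Suitable antiderivatives of positive multiples of $q_{\nu_n}$ then converge to
$f$ on $\{x_1,\dots,x_k\}$.
\end{proof}

For a Weierstrass set $x$, Lemma~\ref{necessary} gives a nonzero $m$ with
$\Phi(x,m)=0$, but some coordinates of $m$ may vanish. The next lemma deals with
this, and so completes the proof of Theorem~\ref{sets}(b).

\begin{lemma}\label{faces}
For almost every $x$, if $\Phi(x,m)=0$ for some nonzero $m\in[0,\infty)^k$, then
$x$ is balanced.
\end{lemma}

\begin{proof}
There are finitely many choices of $Z=\{j:m_j=0\}$, so fix a nonempty one. Let
$x'$ and $m'$ consist of the other $k'=k-|Z|$ coordinates. Since $\Phi$ is
homogeneous in $m$, we may take $m'$ in the open simplex $\Sigma$ of dimension
$k'-1$ where the coordinates sum to $1$. If $k'=1$, then $\Phi=0$ forces $k=3$
and $x_2=(x_1+x_3)/2$, which defines a null set. So assume $k'\ge2$.

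Let $M_i'$ be the maximum of $u$ on the $i$th gap of $x'$. For $j\in Z$, put
$\psi_j=u'(x_j)$ if $x_j$ lies in the convex hull of $x'$, and put
$\psi_j=u(x_j)-M_1'$ otherwise. Let $\Psi(x,m')\in\R^{k-2}$ consist of the
$k'-2$ differences $M_i'-M_{i+1}'$, followed by the numbers $\psi_j$. The
function $u$ is strictly concave on each gap of $x'$, and strictly monotone on
each side of the convex hull. Hence $\Phi(x,m)=0$ implies $\Psi(x,m')=0$.

The differences form a submersion in $x'$ by \eqref{partials}. For $j\in Z$,
the variable $x_j$ occurs only in $\psi_j$, and
$\partial\psi_j/\partial x_j\ne0$. So $\Psi$ is a submersion, and for almost
every $x$ the origin is a regular value of $\Psi(x,\cdot)$ on $\Sigma$. Fix such
an $x$. If $|Z|\ge2$, then $\dim\Sigma<k-2$, so $\Psi(x,\cdot)$ has no zeros.

Suppose then that $Z=\{j\}$ and $\Psi(x,m_0')=0$. The map $\Psi(x,\cdot)$ has
local degree $\pm1$ at $m_0'$. Give $x_j$ the exponent $\eta\ge0$. The numbers
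$M_i$ are continuous in $(m',\eta)$, including at $\eta=0$. We define a map
$\Psi_\eta:\Sigma\to\R^{k-2}$ as follows.

If $j=1$ or $j=k$, delete from the list $M_1,\dots,M_{k-1}$ the term that
belongs to the gap adjacent to $x_j$. Let $\Psi_\eta$ consist of the consecutive
differences of the shortened list, followed by the deleted term minus the first
remaining term. Then $\Psi_0=\Psi(x,\cdot)$.

If $1<j<k$, replace the two terms $M_{j-1},M_j$ by their maximum. Let
$\Psi_\eta$ consist of the consecutive differences of this list, followed by
$M_j-M_{j-1}$. Then $\Psi_0$ agrees with $\Psi(x,\cdot)$ except in the last
coordinate, and the two last coordinates have the same sign at every point. So
the linear homotopy between these maps creates no new zeros.

In both cases $\Psi_0$ has an isolated zero of nonzero degree at $m_0'$. Hence
$\Psi_\eta$ has a zero for small $\eta>0$. At this zero all the exponents are
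positive and all the $M_i$ are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sets}(c)]
Let $x$ be the set of zeros of $T_k$ and let $m=(1,\dots,1)$, so that
$\Phi(x,m)=0$. We show that $d_m\Phi$ is onto. By the implicit function theorem,
all nearby sets are then balanced, and Lemma~\ref{sufficient} applies.

Listing points from right to left, we have $x_j=\cos\theta_j$ with
$\theta_j=(j-\frac12)\pi/k$, and $c_i=\cos(i\pi/k)$ for $1\le i<k$. By
\eqref{partials}, we must show that if $\sum_i\lambda_i=0$ and
$\sum_i\lambda_i\log|c_i-x_j|=0$ for all $j$, then all $\lambda_i$ vanish. Put
$a_l=\sum_i\lambda_i\cos(li\pi/k)$. The expansion
\[
\log|2\cos\theta-2\cos\tau|=-2\sum_{l\ge1}\frac{\cos l\theta\cos l\tau}l
\qquad(\cos\theta\ne\cos\tau)
\]
gives $\sum_{l\ge1}l^{-1}a_l\cos l\theta_j=0$ for all $j$. The sequence $a_l$ is
even and $2k$-periodic, and $a_0=0$. Also $\cos k\theta_j=0$ and
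$\cos((2k\pm l)\theta_j)=-\cos l\theta_j$. Grouping terms, we find
\[
\sum_{l=1}^{k-1}a_lb_lT_l(x_j)=0,\qquad
b_l=\sum_{s\ge0}(-1)^s\Big(\frac1{2ks+l}-\frac1{2ks+2k-l}\Big).
\]
The terms in parentheses are positive and decrease with $s$, so $b_l>0$. A
polynomial of degree less than $k$ that vanishes at all the $x_j$ is zero.
Hence $a_l=\sum_i\lambda_iT_l(c_i)=0$ for $0\le l<k$. Since the $c_i$ are
distinct, all the $\lambda_i$ vanish.
\end{proof}

Our results leave the following two questions open.

\begin{ques}
Which infinite compact sets with isolated points are Weierstrass sets, and what
happens on the null set excluded in Theorem~\ref{sets}(b)?
\end{ques}

\begin{ques}
Theorem~\ref{main} shows that $nE_n^*(|x|)$ is bounded and has lower limit at
least $1$. Does it converge to $1$?
\end{ques}

\end{document}
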